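# Exact boundary theory of the Kitaev Toric Code away from the solvable point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Kitaev Toric Code on an open square and prove that its low-energy physics stays exactly one-dimensional when the model is no longer solvable. For any Hamiltonian whose bulk is in the toric code phase, with any termination, a quasi-local unitary maps the eigenstates below the bulk excitation threshold onto those of a $\mathbb Z_2$-symmetric ring of finite width. Energies and multiplicities agree with no error term, and all locality bounds are uniform in the system size. No small parameter is needed, and the edge may be gapless. For weak bulk perturbations we show that the reduction holds almost up to the bare anyon energy, even if the edge couplings are arbitrarily strong outside a fixed arc. If the edge couplings are also weak, the ring has exactly the $2^{\mathcal L-1}$ states of the solvable model, where $\mathcal L$ is the boundary length.

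## I. Introduction

A topological phase is gapped in the bulk, so its low-energy physics is expected to live on the boundary. This expectation underlies the use of one-dimensional models for the edges of two-dimensional matter. Deriving such a model from a microscopic Hamiltonian is difficult, and is a subject of recent work even for free fermions [1].

Solvable models show what the answer should look like. For the Kitaev Toric Code (KTC) [2] with open boundaries, Cheipesh, Cevolani and Kehrein [3] wrote down all $2^{\mathcal L-1}$ ground states and studied their entanglement. They also obtained an Ising-type boundary Hamiltonian at leading order in a magnetic field. Related perturbative edge Hamiltonians appear in Refs. [4–6]. The algebra of boundary operators is now understood rigorously for commuting-projector and frustration-free models [7,8].

Away from solvable points there is an obstacle. A perturbation of strength $\epsilon$ spreads the edge states over an energy range of order $\epsilon\mathcal L$, so no gap separates them from the bulk excitations. Gap stability [9,10] and quasi-adiabatic continuation [11,12] therefore do not apply to the edge band. Schrieffer–Wolff and prethermal expansions [13,14] need a small parameter and leave a remainder that grows with the system. For invertible states, the influence of a strong boundary perturbation on the ground state is known to decay into the bulk [15,16], but this does not yield a boundary Hamiltonian.

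In this paper we construct an exact, quasi-local boundary Hamiltonian for the toric code phase. To our knowledge this has not been done before, even for weak perturbations. We do not try to decouple the whole edge band. We show instead that every state below the bulk threshold satisfies local equations close to the stabilizer conditions, and that one quasi-local unitary turns these equations into the stabilizer conditions themselves.

Section II defines the model. Section III states and proves the reduction, and Section IV applies it to entanglement. Section V bounds the threshold, and Section VI treats a magnetic field.

## II. The Kitaev Toric Code with open boundary conditions

Spins sit on the edges of the square lattice $\Lambda=[0,N]^2$. As in Ref. [3], we keep all plaquettes $B_p=\prod\sigma^z$, but the stars $A_s=\prod\sigma^x$ only at interior vertices. At the boundary vertices $i=1,\dots,\mathcal L=4N$, the truncated stars are denoted by $\mathcal W_i$. The edge from $i$ to $i+1$ is $e_i$.

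We call vertices and plaquette centres *sites*. Distances are taken in the maximum norm, and a *box* is a ball in this norm. The *depth* $d(x)$ is the distance from $x$ to the boundary. Each site carries the projector $n_x$ onto the eigenvalue $-1$ of its operator $A_s$, $B_p$ or $\mathcal W_i$. All the $n_x$ commute. With $J_e,J_m>0$, the open and closed codes are

$$H_0=2J_e\sum_s n_s+2J_m\sum_p n_p,\qquad H_0^{\rm c}=H_0+2J_e\sum_i n_i=:\sum_x\Delta_xn_x .$$

The closed code has a unique ground state $\Omega$. We set $\Delta_0=2\min(J_e,J_m)$ and

$$P_{x,r}=\prod_{|y-x|\le r}(1-n_y),\qquad Q_{x,r}=1-P_{x,r}.$$

For an integer $\ell\ge0$, let $\mathcal H_\ell$ be the common kernel of the $n_x$ with $d(x)>\ell$. We always assume $N\ge24(\ell+1)$.

The space $\mathcal H_0$ is the ground space of $H_0$ and has dimension $2^{\mathcal L-1}$ [3]. On it $\prod_i\mathcal W_i=\prod_i\sigma^z_{e_i}=1$, and $\sigma^z_{e_i}$ anticommutes only with $\mathcal W_i$ and $\mathcal W_{i+1}$. Hence

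$$\mathcal W_i=X_i,\qquad \sigma^z_{e_i}=Z_iZ_{i+1} \tag{1}$$

identifies $\mathcal H_0$ with the even sector $\prod_iX_i=1$ of an Ising ring. Similarly, $\mathcal H_\ell$ is the even sector of the ring around $[\ell,N-\ell]^2$, tensored with the spins outside that square. We attach each of those spins to the nearest ring site.

### Locality

We write $O(\rho^{-\infty})$ for a quantity that decays faster than any power of $\rho$. Such bounds, and all constants $C$, are independent of $N$. Let $\mathcal A_{x,\rho}$ be the algebra of the spins within distance $\rho$ of $x$.

- An operator is *quasi-local at $x$ with strength $\theta$* if it is a sum of terms $O_\rho\in\mathcal A_{x,\rho}$ with $\|O_\rho\|\le\theta f(\rho)$, where the decay function satisfies $f(\rho)=O(\rho^{-\infty})$. Equivalently, its norm is $O(\theta)$ and its distance from $\mathcal A_{x,\rho}$ is $\theta\,O(\rho^{-\infty})$.
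- A *quasi-local Hamiltonian* is a sum over $x$ of Hermitian operators of this kind with a common bound. It is an *edge term* if only boundary centres $x$ occur.
- A *quasi-local unitary* is the time-one evolution of a time-dependent quasi-local Hamiltonian.
- A *ring Hamiltonian* on $\mathcal H_\ell$ is a constant plus even terms on arcs, whose norms decay faster than any power of the arc length.

We use two consequences of Lieb–Robinson bounds. Here $\tau_t$ is the Heisenberg evolution of a quasi-local Hamiltonian.

**(L1)** Quasi-local unitaries form a group. Conjugation by one of them preserves quasi-locality at $x$, and preserves the strength up to a constant. Commutators with quasi-local Hamiltonians also preserve quasi-locality, and the strengths multiply [10,17].

**(L2)** Let $O\in\mathcal A_{x,\rho}$, $\|O\|\le1$ and $|t|\le\rho^{1/4}$. Then $\tau_t(O)$ differs by $O(\rho^{-\infty})$ from the evolution of $O$ under the terms contained in the box of radius $2\rho$ about $x$.

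To obtain (L2), compare both evolutions with the one generated by the terms in that box of diameter below $R=\sqrt\rho$. For the latter, Theorem A.1 of Ref. [18] gives

$$\|[\tau_t(O),O']\|\le2|\mathrm{supp}\,O|\,\|O'\|\,e^{v|t|-D/R},$$

where $D$ is the distance between the supports and $v$ is independent of $R$. Its proof also covers time-dependent terms. In Duhamel's formula, the omitted long terms that meet the box have total norm $O(\rho^{-\infty})$. The omitted short ones have $D\ge\rho-\sqrt\rho$. This proves (L2).

It follows that $\int w(t)\tau_t(O)\,dt$ is quasi-local whenever $O$ is quasi-local and $w$ is bounded and decays rapidly.

### Local operators in the ground space

The next lemma is known in substance [7,9].

**Lemma 1.** *Let $O\in\mathcal A_{x,\rho}$, and suppose that the box of radius $\rho+1$ about $x$ does not meet two opposite sides of $\Lambda$.*

*(a) $P_{x,\rho+1}OP_{x,\rho+1}=\langle\Omega|O|\Omega\rangle P_{x,\rho+1}$. In particular $\|OP_{x,\rho+1}\|=\|O\Omega\|$.*

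*(b) The compression of $O$ to $\mathcal H_0$ is an even operator of norm at most $\|O\|$ on the ring sites within distance $\rho+1$ of $x$. It is a number if there are no such sites.*

*Proof.* Expand $O$ in Pauli strings, and let $D$ be the smallest lattice rectangle containing the edges within distance $\rho$ of $x$. Strings that anticommute with a plaquette or an interior star compress to zero. Consider any other string.

Its $\sigma^x$ part meets every plaquette evenly, so it is the cut of a set of vertices. The vertices outside $D$ form a connected graph, so this set can be chosen inside $D$. The $\sigma^x$ part is thus a product of operators $A_s$ and $\mathcal W_i$ in $D$.

Its $\sigma^z$ part has odd degree only on the connected boundary arc of $D$. Multiplying by operators $\sigma^z_{e_i}$ from that arc makes it a cycle, hence a product of plaquettes in $D$. This proves (b), since an even operator on a proper arc has the same norm in both parity sectors.

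For (a), only strings that also commute with every $\mathcal W_i$ survive. These need no factors $\sigma^z_{e_i}$, so up to a phase they are products of stabilizers in $D$. The norm identity follows by applying (a) to $O^\dagger O$. ∎

## III. Low-energy states throughout the toric code phase

We say that a quasi-local Hamiltonian $H$ has a **toric code bulk** if there are an edge term $H_\partial$ and a quasi-local unitary $U_0$ such that $U_0\Omega$ is an eigenvector of $H-H_\partial$.

This holds whenever some termination $H-H_\partial$ is joined to $H_0^{\rm c}$ by a smooth quasi-local path with a unique, uniformly gapped ground state. Indeed, quasi-adiabatic continuation then supplies a quasi-local unitary that transports the ground state along the path [11,12]. The property survives the addition of any edge term, however strong.

Let $\tilde H=U_0^\dagger HU_0$ and let $E_0$ be its ground-state energy. The **bulk threshold** is the least energy needed to excite a box far from the boundary:

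$$\Delta(r)=\min\big\{\langle\phi|\tilde H|\phi\rangle-E_0:\ \|\phi\|=1,\ P_{x,r}\phi=0\text{ for some }x\text{ with }d(x)>4r\big\}. \tag{2}$$

It is an analogue of the ionization threshold of an atom [19]. Our main result is the following.

**Theorem 1.** *Let $H$ have a toric code bulk, and fix $E,\delta>0$. There is an $r_0$, depending only on $E$, $\delta$ and the locality bounds of $H$, $H_\partial$ and $U_0$, with the following property. Suppose that $\Delta(r)\ge E+\delta$ for an integer $r\ge r_0$, and put $\ell=4r$. Then there are a quasi-local unitary $U$ and a ring Hamiltonian $H_{\rm b}$ on $\mathcal H_\ell$ such that*

$$\ker(H-\mu)=U\ker(H_{\rm b}-\mu)\qquad\text{for every }\mu\le E_0+E. \tag{3}$$

The proof occupies the next three subsections. The fourth shows that the threshold condition is essentially necessary. Readers interested only in applications may continue with Section IV.

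### A. Local equations for the low-energy states

Let $\mathcal S$ be the span of the eigenvectors of $\tilde H$ with energy at most $E_0+E$.

**Lemma 2.** *Suppose that $\Delta(r)\ge E+\delta$. For each $x$ with $d(x)>4r$ there is an operator $G_x$ with $(n_x-G_x)\mathcal S=0$. It is quasi-local at $x$ with strength $O(r^{-\infty})$, for a decay function independent of $r$.*

*Proof.* Write $P=P_{x,r}$, $Q=1-P$ and $\xi=\|Q\tilde HP\|$. Only the terms of $\tilde H$ that meet the support of $P$ contribute to $\xi$, so $\xi\le C(r+1)^2$. The off-diagonal blocks of $\tilde H$ are bounded below by $-\frac\delta2Q-\frac{2\xi^2}{\delta}P$. Together with (2), this gives

$$\hat H:=\tilde H+MP\ \ge\ E_0+E+\tfrac\delta2,\qquad M=E+\tfrac\delta2+\tfrac{2\xi^2}{\delta}.$$

As in quasi-adiabatic continuation [11], choose a real Schwartz function $w$ with $\int w=1$ whose Fourier transform vanishes for $|\omega|\ge\delta/2$. Put $Y(t)=e^{it\hat H}e^{-it\tilde H}$. On an eigenvector in $\mathcal S$, $Y(t)$ contains only frequencies $\omega\ge\delta/2$. Therefore $\int w(t)Y(t)\,dt$ annihilates $\mathcal S$, and

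$$G_x=\int w(t)\,n_x\big(1-Y(t)\big)\,dt$$

satisfies $(n_x-G_x)\mathcal S=0$. With $\tau_t$ the evolution of $\tilde H$, Duhamel's formula gives

$$n_x\big(1-Y(t)\big)=-iM\int_0^t n_x\tau_s(P)\;\tau_s\big(Y(t-s)\big)\,ds. \tag{4}$$

*Norm.* For bounded $r$ the estimate $\|G_x\|\le2\|w\|_1$ suffices, so let $r\ge4$ and $|s|\le(r/4)^{1/4}$. By (L2), $\tau_{-s}(n_x)$ is within $O(r^{-\infty})$ of an operator $O\in\mathcal A_{x,r/2}$, built from the terms of $\tilde H$ in that box.

No term centred on the boundary lies in the box. So $O$ also approximates the evolution of $n_x$ under $U_0^\dagger(H-H_\partial)U_0$. The latter annihilates $\Omega$, because $\Omega$ is an eigenvector of this Hamiltonian and $n_x\Omega=0$. Lemma 1(a) now gives $\|OP\|\le\|O\Omega\|=O(r^{-\infty})$. Hence

$$\|n_x\tau_s(P)\|=\|\tau_{-s}(n_x)P\|=O(r^{-\infty}).$$

Since $M\le C(r+1)^4$, Eq. (4) is $O(r^{-\infty})$ for $|t|\le(r/4)^{1/4}$. Larger times are controlled by the decay of $w$. Thus $\|G_x\|=O(r^{-\infty})$.

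*Tails.* We have $Y'(t)=iMY(t)\tau_t(P)$. Let $\rho\ge r+1$ and $|t|\le\rho^{1/4}$. In this equation, replace $\tau_t(P)$ by its Hermitian approximation in $\mathcal A_{x,2\rho}$ from (L2). The solution changes by $M|t|\,O(\rho^{-\infty})$, and $M\le C\rho^4$.

It follows that $\mathrm{dist}(G_x,\mathcal A_{x,2\rho})=O(\rho^{-\infty})$ uniformly in $r$. For $\rho<r+1$ the same bound follows from the norm estimate. The distance is also at most $\|G_x\|$. The geometric mean of the two bounds has the form $O(r^{-\infty})\,O(\rho^{-\infty})$, as required. ∎

### B. Construction of the dressing unitary

The next lemma involves no Hamiltonian and no spectral gap. Its proof is a Newton iteration with truncation at growing length scales, a method that goes back to Moser [20].

**Lemma 3.** *For each decay function $f$ there is a $\theta_0>0$ with the following property. Let $\mathcal X$ be any set of sites and $\mathcal S$ any subspace. Suppose that $(n_x-G_x)\mathcal S=0$ for all $x\in\mathcal X$, where*

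$$\|G_x\|\le\theta\le\theta_0,\qquad \mathrm{dist}(G_x,\mathcal A_{x,\rho})\le\theta f(\rho).$$

*Then there is a quasi-local unitary $U_1$, with a generator of strength $O(\theta)$, such that $n_xU_1^\dagger\mathcal S=0$ for all $x\in\mathcal X$.*

*Proof.* All sites below belong to $\mathcal X$. We write $a\equiv b$ if $(a-b)\mathcal S=0$. This relation is preserved by multiplication from the left.

*One step.* Put $\eta=\max_x\|G_x\|\le1$ and $\beta(\rho)=\max_x\mathrm{dist}(G_x,\mathcal A_{x,\rho})$. Fix a length $\lambda\ge2$ and split

$$G_x=g_x+R_x,\qquad g_x\in\mathcal A_{x,\lambda},\qquad\|R_x\|\le\beta(\lambda),\qquad\|g_x\|\le2\eta .$$

Write $x\sim y$ if $|x-y|\le\lambda+1$. If $z\not\sim x$, then $n_z$ commutes with $g_x$, and so

$$n_zn_x\equiv n_zG_x=g_xn_z+n_zR_x\equiv g_xG_z+n_zR_x. \tag{5}$$

Call an operator an *error at $y$* if it has the form

$$c+\sum_{|z-y|\le C\lambda}(a_zG_z+b_zR_z),\qquad a_z,b_z,c\in\mathcal A_{y,C\lambda}, \tag{6}$$

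with $\|c\|\le C\lambda^4\eta^2$, $\sum\|a_z\|\le C\lambda^4\eta$ and $\sum\|b_z\|\le C\lambda^4$. Define

$$N_x=\sum_{z\sim x}n_z,\qquad D_x=\max(N_x,1)^{-1},\qquad k_x=D_xn_xg_x,\qquad K=\sum_x(k_x-k_x^\dagger).$$

We claim that

$$[n_y,K]\equiv n_y+\text{an error at }y. \tag{7}$$

Only the $O(\lambda^2)$ terms with $x\sim y$ contribute to the commutator. For each of them,

$$(k_x-k_x^\dagger)n_y\equiv(k_x-k_x^\dagger)G_y,\qquad n_yk_x^\dagger\equiv n_yg_x^\dagger D_xG_x,\qquad n_yk_x\equiv D_xn_xn_y(1-R_x).$$

The last relation uses $g_x\equiv n_x-R_x$. Up to an error, $[n_y,K]$ is therefore equivalent to $\sum_{x\sim y}D_xn_xn_y$. Now

$$\sum_{x\sim y}D_yn_xn_y=n_y,\qquad (D_x-D_y)n_xn_y=D_xD_y(N_y-N_x)n_xn_y .$$

The difference $N_y-N_x$ is a signed sum of $O(\lambda^2)$ projectors $n_z$, each with $z\not\sim x$ or $z\not\sim y$. Equation (5) applies to $n_zn_x$ in the first case and to $n_zn_y$ in the second. This proves (7).

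Cut the plane into square cells of side $6\lambda$ and colour them periodically with four colours. Let $K_\alpha$ be the part of $K$ with centres in cell $\alpha$, so that $\|K_\alpha\|\le C\lambda^2\eta$. The operators $K_\alpha$ of one colour have disjoint supports. Hence $u=\prod_\alpha e^{K_\alpha}$, ordered by colour, is a circuit of depth four that enlarges supports by at most $C\lambda$.

Only a bounded number of gates act in $un_yu^\dagger$. Taylor's formula gives

$$un_yu^\dagger=n_y-[n_y,K]+c,\qquad c\in\mathcal A_{y,C\lambda},\qquad\|c\|\le C\lambda^4\eta^2.$$

By (7), $un_yu^\dagger\equiv F_y$ for an error $F_y$. So $n_y-G_y'$ annihilates $u^\dagger\mathcal S$, where $G_y'=u^\dagger F_yu$. For $\rho\ge\lambda$, the operators $R_z$ and $G_z$ have the same distance from $\mathcal A_{z,\rho}$. We can thus read off from (6) that

$$\eta'\le C\lambda^4\big(\eta^2+\beta(\lambda)\big),\qquad \beta'(\rho+C\lambda)\le C\lambda^4\beta(\rho)\quad(\rho\ge\lambda), \tag{8}$$

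with an absolute constant $C\ge1$.

*Iteration.* Apply this step at the scales $\lambda_{j+1}=\lambda_j^{3/2}$, producing circuits $u_j$ and bounds $\eta_j,\beta_j$. Take $\lambda_0\ge\max(C,4)$ so large that $C\sum_{i<j}\lambda_i\le\lambda_j/2$ for all $j$.

Since $\prod_{i<j}\lambda_i\le\lambda_j^2$, the second inequality in (8) gives $\beta_j(\lambda_j)\le\lambda_j^{10}\theta f(\lambda_j/2)$. The first then gives

$$\eta_{j+1}\le\lambda_j^5\eta_j^2+\theta\lambda_j^{15}f(\lambda_j/2). \tag{9}$$

Choose $\theta_0\le\lambda_0^{-13}$ such that $\theta_0f(\lambda_j/2)\le\lambda_j^{-35}$ for all $j$. Let $\bar\eta_j$ solve (9) with equality, for $\theta=\bar\eta_0=\theta_0$. By induction $\bar\eta_j\le\lambda_j^{-13}$, because $\lambda_j^{-21}+\lambda_j^{-20}\le\lambda_{j+1}^{-13}$. By induction also $\eta_j\le(\theta/\theta_0)\bar\eta_j\le1$, so every step is allowed.

If $\bar\eta_j=O(\lambda_j^{-m})$ with $m\ge13$, the recursion improves the exponent to $(4m-10)/3\ge m+1$. Repeating this argument yields

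$$\eta_j=\theta\,O(\lambda_j^{-\infty}).$$

The product $U_1=u_0u_1u_2\cdots$ therefore converges. For a unit vector $\psi\in\mathcal S$ we have $\|n_xU_1^\dagger\psi\|\le\lim_j\eta_j=0$.

Finally, run the four layers of $u_j$ in a time interval of length $2^{-j-1}$. The generator then has one term per site, of radius $2\lambda_j$ and norm at most $C2^j\eta_j=\theta\,O(\lambda_j^{-\infty})$. So $U_1$ is quasi-local, with a generator of strength $O(\theta)$. ∎

### C. Construction of the boundary Hamiltonian

*Proof of Theorem 1.* Choose $r_0$ so that the operators of Lemma 2 satisfy the hypothesis of Lemma 3 for all $r\ge r_0$. Take $\mathcal X=\{x:d(x)>\ell\}$. Then $\mathcal S'=U_1^\dagger\mathcal S$ lies in $\mathcal H_\ell$. Put $U=U_0U_1$, and let $H_{\rm b}$ be the compression of $U^\dagger HU$ to $\mathcal H_\ell$.

The subspace $\mathcal S'$ is invariant under $U^\dagger HU$, so this operator agrees with $H_{\rm b}$ on $\mathcal S'$. On every unit vector orthogonal to $\mathcal S'$, the expectation of $U^\dagger HU$ exceeds $E_0+E$. Hence $H_{\rm b}$ has no further eigenvalues at or below $E_0+E$. This proves (3).

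By (L1), $U^\dagger HU=\sum h_{x,\rho}$ is quasi-local. Pauli strings factorize between the inner square and the outer spins, so we may apply Lemma 1(b) to the inner square. If $d(x)>\ell+\rho+1$, the term $h_{x,\rho}$ compresses to a number. Otherwise it compresses to an even operator, of no larger norm, on an arc of length $O(\rho)$ near $x$. When $\rho$ is too large for the lemma, the whole ring is such an arc.

Each ring site is nearest to $O((\rho+\ell)^2)$ centres of the second kind. Hence $H_{\rm b}$ is a ring Hamiltonian. ∎

### D. Optimality of the threshold

Fix a ground state of $\tilde H$, and let $q_r$ be the largest expectation of $Q_{x,r}$ in it, over sites with $d(x)>4r$.

**Proposition.** *If (3) holds for some quasi-local $U$ and some $\ell$, then for $r\ge\ell+3$,*

$$\Delta(r)\ge E\,\big[1-q_r-O(r^{-\infty})\big].$$

*Proof.* Let $\Pi$ project onto $\mathcal S$, and put $U'=U_0^\dagger U$, so that $\mathcal S\subset U'\mathcal H_\ell$. By (L2), $U'^\dagger Q_{x,r}U'$ is within $O(r^{-\infty})$ of $\mathcal A_{x,2r+2}$. By Lemma 1(a), its compression to $\mathcal H_\ell$ is a number up to the same error. Thus $\|\Pi Q_{x,r}\Pi\|\le q_r+O(r^{-\infty})$.

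A unit vector $\phi=Q_{x,r}\phi$ satisfies $\|\Pi\phi\|^2\le\|\Pi Q_{x,r}\Pi\|$. Its energy is at least $E_0+E(1-\|\Pi\phi\|^2)$. ∎

So when the ground state has no excitations deep in the bulk, meaning $q_r\to0$, the threshold (2) determines the range of energies in which an exact boundary theory exists.

Gapped edges are a special case. Suppose that $H$ has a toric code bulk and a unique ground state with gap $\gamma$, and that $q_r\le1/2$ for some $r\ge r_0(\gamma)$. The last step of the proof above gives $\Delta(r)\ge\gamma/2$, so Theorem 1 applies with $E=\delta=\gamma/4$. The ground state is then exactly the dressed ground state of a symmetric ring. By the min–max principle, the gap of that ring is at least $\gamma$.

## IV. Entanglement entropy of the low-energy states

In the solvable model, the entropy of a bulk region does not depend on the edge state [3]. This extends, up to rapidly decaying corrections, to the whole energy window of Eq. (3).

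Let the region $A$ lie in a box of radius $\rho$ about $x$, with $d(x)>\ell+2\rho+1$. Any state in the window has the form $\psi=U\chi$ with $\chi\in\mathcal H_\ell$. By (L2) and Lemma 1(a), every observable $O$ on $A$ satisfies

$$\big|\langle\psi|O|\psi\rangle-\langle U\Omega|O|U\Omega\rangle\big|\le\|O\|\,O(\rho^{-\infty}).$$

The two reduced density matrices are therefore $O(\rho^{-\infty})$ apart in trace norm. Since $A$ has $O(\rho^2)$ spins, the Fannes inequality [21] gives

$$S_A(\psi)=S_A(U\Omega)+O(\rho^{-\infty}).$$

No gap above $\psi$ is required.

## V. Excitation of the bulk

We now verify the threshold condition for weak bulk perturbations. The difficulty is that no operator near an isolated anyon can remove it. The anyon has to be carried to the boundary, along a path whose length grows with $N$. Let $o$ be the midpoint of the bottom side of $\Lambda$.

**Theorem 2.** *Let $H=H_0+V+H_{\rm s}$, where $V$ is any quasi-local Hamiltonian of strength $\epsilon$. Fix $0<\delta<\Delta_0$ and put $E=\Delta_0-\delta$. There is an $\epsilon_0>0$, depending only on $J_e$, $J_m$, $\delta$ and the decay function of $V$, such that the following holds for $\epsilon\le\epsilon_0$.*

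*(a) If $H_{\rm s}=0$, then (3) holds with $\ell=0$. Moreover, $H_{\rm b}$ is the compression of $V$ to $\mathcal H_0$, up to a constant and a ring Hamiltonian of strength $O(\epsilon^2)$.*

*(b) Let $H_{\rm s}$ be an edge term of arbitrary strength, with no term centred within distance $a$ of $o$. If $a\ge a_0$, then (3) holds for some $\ell$. Both $a_0$ and $\ell$ depend on the strength and decay of $H_{\rm s}$, but not on $N$.*

In case (a), every eigenstate in the window is exactly a dressed version of the states of Ref. [3]:

$$|\psi\rangle=U\prod_s\frac{1+A_s}{\sqrt2}\sum_{\vec e}c_{\vec e}\prod_{i=1}^{\mathcal L-1}\mathcal W_i^{e_i}|0\rangle. \tag{10}$$

Here $|0\rangle$ is polarized along $z$, the exponents are $0$ or $1$, and the coefficients $c_{\vec e}$ form an eigenvector of $H_{\rm b}$.

The window cannot be extended to $\Delta_0$. Already for $H_0$, a single anyon at the centre has that energy.

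Some condition like the weak arc in (b) is also needed. Take $V=0$ and $H_{\rm s}=J(\mathcal W_1-\sum_{i>1}\mathcal W_i)$ with $J>J_e$. Because $\prod_sA_s\prod_i\mathcal W_i=1$, the ground states contain one star excitation at an arbitrary interior vertex. They can be distinguished at the centre, which (3) forbids for large $N$ by Section IV.

### A. Normal form of the perturbation

This step adapts the stability proof of Bravyi and Hastings [10] to the closed code.

Suppose that $H_0^{\rm c}+s'V$ has a unique ground state with gap at least $\Delta_0/2$ for $0\le s'\le s$. Quasi-adiabatic continuation gives a unitary $U_0$, with a generator of strength $O(\epsilon)$, such that

$$H'=U_0^\dagger(H_0^{\rm c}+sV)U_0=H_0^{\rm c}+\sum_xv_x$$

has ground state $\Omega$. By (L1), the $v_x$ have strength $O(\epsilon)$. Let $\tau'_t$ be the evolution of $H'$, choose $w$ as before with frequency cutoff $\Delta_0/2$, and set

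$$\Phi_x=\int w(t)\,\tau'_t(\Delta_xn_x+v_x)\,dt-\Delta_xn_x .$$

Then $H'=H_0^{\rm c}+\sum_x\Phi_x$, and $\Omega$ is an eigenvector of each $\Phi_x$. Each $\Phi_x$ has strength $O(\epsilon)$, since $[H',n_x]$ does. After subtracting constants we have $\Phi_x\Omega=0$.

Let $\Phi_{x,\rho}\in\mathcal A_{x,\rho}$ be Hermitian approximations of $\Phi_x$. For $\rho\le N/3$, Lemma 1(a) gives

$$\|\Phi_{x,\rho}P_{x,\rho+1}\|=\|\Phi_{x,\rho}\Omega\|\le\|\Phi_{x,\rho}-\Phi_x\|.$$

Hence $Q_{x,\rho+1}\Phi_{x,\rho}Q_{x,\rho+1}$ also approximates $\Phi_x$ to within $\epsilon\,O(\rho^{-\infty})$. Take successive differences of these operators, and assign the last remainder the radius $N$. This yields $\Phi_x=\sum_\rho\Theta_{x,\rho}$, with

$$\Theta_{x,\rho}=Q_{x,\rho}\Theta_{x,\rho}Q_{x,\rho}\in\mathcal A_{x,\rho+1},\qquad\|\Theta_{x,\rho}\|\le\epsilon f_1(\rho),$$

for a decay function $f_1$. In particular,

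$$\pm\Theta_{x,\rho}\le\epsilon f_1(\rho)\sum_{|y-x|\le\rho}n_y. \tag{11}$$

Summing (11) shows that the gap of $H'$ is at least $\Delta_0-C\epsilon$. For small $\epsilon$ this exceeds $\Delta_0/2$. By continuity in $s$, the gap assumption holds up to $s=1$, and we use the corresponding $U_0$.

It follows that $H$ has a toric code bulk, with $H_\partial=H_{\rm s}-2J_e\sum_in_i$. Up to a constant,

$$\tilde H=H_0+\sum_x\sum_{\rho<d(x)}\Theta_{x,\rho}+V_\partial+U_0^\dagger H_{\rm s}U_0. \tag{12}$$

Here $V_\partial$ consists of $2J_e\sum_i(n_i-U_0^\dagger n_iU_0)$ and the $\Theta_{x,\rho}$ with $\rho\ge d(x)$. After moving each centre to the nearest boundary vertex, it is an edge term of strength $O(\epsilon)$.

### B. Energy of a bulk excitation

We compare an excited state with a repaired one, in the spirit of Ref. [15]. Our repair uses strings that end on the boundary.

Fix $r\ge0$, a site $x$ with $d(x)>4r$, and a unit vector $\phi$ with $P_{x,r}\phi=0$. Brackets denote expectations in $\phi$. If $H_{\rm s}\ne0$, assume $r\ge1$ and $a\ge6r$.

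Let $\Gamma$ be the union of the box of radius $r$ about $x$, the segment from $x$ to the centre of $\Lambda$, and the segment from the centre to $o$. Let $\Gamma_k$ be its $k$-neighbourhood in $\Lambda$, and put

$$\nu_k=\sum_{y\in\Gamma_k,\ d(y)>0}\langle n_y\rangle\ \ge1 .$$

Define a channel $\mathcal E_k$ as follows. Measure all the $n_y$ in this sum. For each excited site $y$, apply a Pauli string inside $\Gamma_{k+2}$ from $y$ to the boundary next to $o$. For a star this is a $\sigma^z$ string on the lattice, and for a plaquette a $\sigma^x$ string on the dual lattice. Among the stabilizers of $H_0$, it flips only the one at $y$.

The adjoint $\mathcal E_k^*$ sends the measured $n_y$ to zero. It fixes the other $n_y$ of positive depth, and every operator supported outside $\Gamma_{k+2}$. In particular, (11) also holds for $\mathcal E_k^*(\Theta_{y,\rho})$ when $\rho<d(y)$.

If such a term meets $\Gamma_{k+2}$, all the sites on the right of (11) lie in $\Gamma_{k+2\rho+3}$. Each site occurs in $O(\rho^2)$ terms of radius $\rho$. Since $\langle\mathcal E_k^*(\tilde H)\rangle\ge E_0$, Eq. (12) gives

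$$\langle\tilde H\rangle-E_0\ \ge\ \Delta_0\nu_k-C\epsilon\sum_\rho\rho^2f_1(\rho)\,\nu_{k+2\rho+3}-2b_k, \tag{13}$$

where $b_k$ is the total norm of the edge terms that meet $\Gamma_{k+2}$.

The depth grows at unit rate along both segments towards the centre. So a boundary vertex in $\Gamma_m$ lies within $2m$ of $o$, or else $m\ge3r$ and it lies within $2m$ of $x$. Thus $\Gamma_m$ contains $O(m+1)$ boundary vertices. For $m<3r$ it contains no centre of $H_{\rm s}$.

An edge term of radius $\rho$ that meets $\Gamma_{k+2}$ has its centre in $\Gamma_m$, with $m=k+\rho+2$. We sum over $\rho$, bounding the indicator of $m\ge3r$ by $m/r$ for the strong terms. This gives

$$b_k\le C\epsilon(k+1)+C_{\rm s}(k+1)^2/r .$$

Only $C_{\rm s}$ depends on $H_{\rm s}$, and the last term is absent if $H_{\rm s}=0$.

Now average (13) with probabilities $p_k\propto(k+1)^{-4}$, and put $\bar\nu=\sum_kp_k\nu_k\ge1$. These weights satisfy $\sum_kp_k\nu_{k+j}\le(1+j)^4\bar\nu$ and $\sum_kp_k(k+1)^2<\infty$. After enlarging the constants,

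$$\langle\tilde H\rangle-E_0\ge(\Delta_0-C\epsilon)\bar\nu-C\epsilon-C_{\rm s}/r .$$

For small $\epsilon$ we conclude that

$$\Delta(r)\ge\Delta_0-C\epsilon-C_{\rm s}/r. \tag{14}$$

If $H_{\rm s}=0$, the last term is absent and (14) also holds for $r=0$.

### C. Proof of Theorem 2

Choose $\epsilon_0$ so that $C\epsilon_0\le\delta/4$ in (14).

For (b), choose $r$ with $C_{\rm s}/r\le\delta/4$, large enough for Theorem 1 to apply with margin $\delta/2$. Then take $a_0=6r$.

For (a), use the operators $G_x$ of Lemma 2 with $r=0$ and margin $\delta/2$. Now $P=1-n_x$ and $M=O(1)$. Since $H_0$ commutes with $n_x$,

$$n_x\tau_s(P)=-i\,n_x\int_0^s\tau_{s'}\big([\tilde H-H_0,n_x]\big)\,ds' .$$

By (12), the commutator has strength $O(\epsilon)$. Insert this into (4). The right side has norm at most $C\epsilon t^2$. For $|t|\le\rho^{1/4}$ it lies within $\epsilon\,O(\rho^{-\infty})$ of $\mathcal A_{x,4\rho}$, by (L2) and the tail estimate for $Y$.

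Hence $G_x$ has strength $O(\epsilon)$. After decreasing $\epsilon_0$, Lemma 3 applies to all sites of positive depth. Section III C then gives (3) with $\ell=0$.

The generator of $U$ has strength $O(\epsilon)$. Expanding twice with (L1) gives

$$U^\dagger HU=H_0+V+i[\mathcal K,H_0]+V_2,$$

where $\mathcal K$ is the time integral of the generator and $V_2$ has strength $O(\epsilon^2)$. Both $H_0$ and the commutator compress to zero on $\mathcal H_0$. This proves the last assertion of (a). ∎

## VI. The boundary theory in a magnetic field

Take $V=\sum_e(h_x\sigma^x_e+h_z\sigma^z_e)$ with small fields. Theorem 2(a) shows that the spectrum up to $E_0+\Delta_0-\delta$ is exactly that of an even Ising-type ring with $\mathcal L$ spins, for arbitrarily large $N$.

Every $\sigma^x_e$ flips a plaquette, and every $\sigma^z_e$ off the boundary flips an interior star. Only the boundary operators $\sigma^z_{e_i}$ survive the compression. By (1),

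$$H_{\rm b}=\text{const}+h_z\sum_iZ_iZ_{i+1}+\big(\text{ring Hamiltonian of strength }O(h_x^2+h_z^2)\big).$$

The last term is part of the exact Hamiltonian, and its locality bounds are uniform in $N$.

For the field $h_z=0$ considered in Ref. [3], every $\mathcal W_i$ commutes with $H$. The pattern of edge charges $\mathcal W_i=-1$ is then conserved exactly. A component along $z$ lets these charges hop at first order.

## VII. Conclusions

We have shown that the boundary description of the open KTC is exact well beyond the solvable point. Throughout the toric code phase, the states below the bulk threshold are dressed eigenstates of a quasi-local $\mathbb Z_2$-symmetric ring, and the two spectra coincide in that window. For weak bulk perturbations the window extends almost to the anyon energy, even with strong edge couplings outside a fixed arc. When all perturbations are weak, the states keep the form (10).

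The results have three limitations. The locality we prove is superpolynomial, and exponential decay remains open. We have not optimized $r_0$ or $\epsilon_0$. Finally, for a strongly perturbed bulk the threshold has to be established for the model at hand, and Section III D shows that this requirement cannot be dropped.
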